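\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newcommand{\proof}{\noindent{\sc Proof.}\quad}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\io}{\int_\Omega}
\newcommand{\proj}{\mathcal{P}}
\newcommand{\nb}{\overline{n_0}}
\newcommand{\wsto}{\stackrel{\star}{\rightharpoonup}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\quad}

\begin{document}
\title{Boundedness and stabilization in a three-dimensional chemotaxis-Stokes system
with nonlinear diffusion: A short proof by truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
This note concerns the system
\[
\left\{\begin{array}{l}
n_t+u\cdot\nabla n=\nabla\cdot(D(n)\nabla n)-\nabla\cdot(nS(x,n,c)\nabla c),\\
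c_t+u\cdot\nabla c=\Delta c-nf(c),\\
u_t+\nabla P=\Delta u+n\nabla\phi,\qquad \nabla\cdot u=0,
\end{array}\right.
\]
in a smoothly bounded domain $\Omega\subset\R^3$, with a matrix-valued sensitivity $S$
and with $D(n)\ge k_Dn^{m-1}$. A theorem of Winkler states that for $m>\frac76$ and convex
$\Omega$ there exist global bounded weak solutions, and that these approach a constant
equilibrium if $f>0$ on $(0,\infty)$.

We give a short proof of both statements. The density is cut off at a height $M$ in all
nonlinear terms. The heat and Stokes semigroups then bound $u$ and $\nabla c$ by a multiple
of $\sqrt M$, and one level set argument shows that the density never exceeds $M$ once
$M^{7/6-m}$ is small. No $L^p$ bootstrap and no theory of classical solutions is needed,
and $\Omega$ need not be convex.
\end{abstract}

\section{Introduction}
The subject of this note is the system
\begin{equation}\label{sys}
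\left\{\begin{array}{ll}
n_t+u\cdot\nabla n=\nabla\cdot\big(D(n)\nabla n\big)-\nabla\cdot\big(nS(x,n,c)\nabla c\big),
 \quad& x\in\Omega,\ t>0,\\[1mm]
c_t+u\cdot\nabla c=\Delta c-nf(c), & x\in\Omega,\ t>0,\\[1mm]
u_t+\nabla P=\Delta u+n\nabla\phi,\qquad\nabla\cdot u=0, & x\in\Omega,\ t>0,
\end{array}\right.
\end{equation}
in a bounded domain $\Omega\subset\R^3$. It describes bacteria of density $n$ which consume
oxygen of concentration $c$, respond to its gradient, and drive a slow flow $u$ by their
weight (\cite{tuval}). The sensitivity $S$ is a matrix, so that the response may have a
rotational part (\cite{xue_othmer}). The model case for the diffusivity is $D(n)=mn^{m-1}$.

\head{Results for scalar sensitivities.}
If $S$ is a scalar function suitably related to $f$, then (\ref{sys}) has an entropy
structure. In the model case this has led to locally bounded solutions for $m>\frac87$
(\cite{taowin}) and, for constant $S$ and $f(c)=c$, to globally bounded solutions for
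$m>\frac98$ (\cite{win2018}) and later for all $m>1$ (\cite{jin}). For these $S$ and $f$
and linear diffusion, global regularity has recently been obtained in $\R^3$ (\cite{swy1})
and, without fluid, in bounded domains (\cite{swy2}).

\head{Results for matrix-valued sensitivities.}
For general $S$ and $f$ this structure is lost. Winkler \cite{win2015} nevertheless proved
boundedness and stabilization whenever $D(n)\ge k_Dn^{m-1}$ with $m>\frac76$. His proof
studies the functional $\io n^p+\io|\nabla c|^{2q}+\io|A^{1/2}u|^2$, where $A$ is the Stokes
operator. It uses a weighted interpolation inequality, two rounds of bootstrapping in $p$,
$q$ and the integrability of $\nabla u$, and finally a Moser iteration.
In \cite{win2022}, further coupled functionals are used to admit much weaker growth of $D$,
including all $m>1$. That analysis is specific to $f(c)=c$ and requires
$\liminf_{n\searrow0}D(n)/n>0$, so that it does not contain the result of \cite{win2015}.

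Our aim is not to lower the exponent $\frac76$, but to show that the results of
\cite{win2015}, in their full generality, follow from two short estimates.

\head{Main results.}
Let $\Omega\subset\R^3$ be a bounded domain with smooth boundary. We supplement (\ref{sys}) by
\begin{equation}\label{bc}
\big(D(n)\nabla n-nS(x,n,c)\nabla c\big)\cdot\nu=\partial_\nu c=0,\quad u=0
\quad\mbox{on }\partial\Omega,\qquad (n,c,u)|_{t=0}=(n_0,c_0,u_0).
\end{equation}
With $A_r$ denoting the Stokes operator in $L^r_\sigma(\Omega)$, the data are to satisfy
\begin{equation}\label{init}
\left\{\begin{array}{l}
0\le n_0\in L^\infty(\Omega),\qquad 0\le c_0\in W^{1,\infty}(\Omega),\\[1mm]
u_0\in D(A_r^\beta)\mbox{ for some $\beta\in(\frac12,1)$ and all $r\in(1,\infty)$.}
\end{array}\right.
\end{equation}
On the coefficients we assume that, with some $k_D>0$, $m>1$ and a nondecreasing $S_0$,
\begin{equation}\label{coeff}
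\left\{\begin{array}{l}
D\in C^0([0,\infty)),\qquad D(s)\ge k_Ds^{m-1}\ \mbox{ for all } s\ge0,\\[1mm]
S\in C^0(\bar\Omega\times[0,\infty)^2;\R^{3\times3}),\qquad |S(x,n,c)|\le S_0(c),\\[1mm]
f\in C^1([0,\infty)),\qquad f\ge0,\qquad f(0)=0,\\[1mm]
\phi\in W^{1,\infty}(\Omega).
\end{array}\right.
\end{equation}
The condition $f(0)=0$ is not listed in \cite{win2015}, but it is implicit there in the
nonnegativity of $c$, and the existence theorem is false without it. Indeed, if $c_0\equiv0$
and $n_0\not\equiv0$, then every weak solution satisfies $\io n(t)=\io n_0$ and
$\io c(t)+\int_0^t\io nf(c)=0$ for a.e.\ $t$. As $c\ge0$, this forces $c\equiv0$ and then
$f(0)=0$.

\begin{theo}\label{theo1}
Assume (\ref{init}) and (\ref{coeff}) with $m>\frac76$. Then (\ref{sys}), (\ref{bc}) has a
global weak solution in the sense of Definition \ref{defi} for which
\begin{equation}\label{bounds}
\sup_{t>0}\Big\{\|n(t)\|_{L^\infty(\Omega)}+\|c(t)\|_{W^{1,\infty}(\Omega)}
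+\|u(t)\|_{W^{1,\infty}(\Omega)}\Big\}<\infty .
\end{equation}
The functions $c$ and $u$ are continuous on $\bar\Omega\times[0,\infty)$, and
$t\mapsto n(t)$ is weakly-$\star$ continuous from $[0,\infty)$ into $L^\infty(\Omega)$.
\end{theo}

\begin{theo}\label{theo2}
If moreover $f>0$ on $(0,\infty)$ and $n_0\not\equiv0$, then with
$\nb:=\frac1{|\Omega|}\io n_0$, this solution satisfies
\[
n(t)\wsto\nb\ \mbox{ in }L^\infty(\Omega),\qquad
c(t)\to0\ \mbox{ in }L^\infty(\Omega),\qquad
u(t)\to0\ \mbox{ in }W^{1,\infty}(\Omega)
\]
as $t\to\infty$. In fact, $n(t)\to\nb$ strongly in $L^p(\Omega)$ for all $p<\infty$.
\end{theo}

These statements contain Theorems 1.1 and 1.2 of \cite{win2015}. Convexity of $\Omega$ is
not required, $D$, $S$ and $n_0$ may be less regular, and $n$ and $u$ converge in stronger
topologies.

The idea is as follows. Suppose that $n\le M$. By conservation of mass, $n$ is
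$O(\sqrt M)$ in $L^2(\Omega)$, and so $u$ is $O(\sqrt M)$ in $L^\infty(\Omega)$. Since $c$
is bounded, looking back over a time of order $1/M$ shows that also $\nabla c=O(\sqrt M)$
(Lemma \ref{lem_sqrt}). On the set $\{n>M/2\}$, the chemotactic flux is thus $O(M^{3/2})$,
while the diffusivity is at least of order $M^{m-1}$. This set has measure $O(1/M)$, which
corresponds to a length $M^{-1/3}$. The flux should therefore be able to lift $n$ above
$M/2$ only by an amount of order
\[
M^{3/2}\cdot M^{1-m}\cdot M^{-1/3}=M\cdot M^{7/6-m},
\]
which is less than $M/2$ for large $M$. Lemma \ref{lem_max} makes this precise. The
apparent circularity is avoided by building the cut-off at $M$ into the approximate problems.
Compactness and stabilization then both come from a single energy inequality
(Lemma \ref{lem_energy}).

The individual techniques are known. The level set method is that of De Giorgi and
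Stampacchia (\cite{stampacchia}), and it has been used for quantitative bounds in chemotaxis
systems in \cite{dfz}. Lemma \ref{lem_sqrt} is a parabolic relative of the interpolation
inequality $\|\nabla\psi\|_\infty^2\le C\|\psi\|_\infty\|\Delta\psi\|_\infty$ (cf.\ the
appendix of \cite{bbh}). Estimates of $u$ and $\nabla c$ by powers of a norm of $n$ were
developed for signal production in \cite{win2021}. Testing with a primitive of $D$ and
gaining compactness from monotonicity follow \cite{alt_luckhaus}, and the use of
(\ref{cint}) below for the large time behavior is taken from \cite{win2015}.
What we contribute is the way in which the truncation, the square root bound and the level
set estimate are made to close on each other.

\section{Approximation by truncated problems}
From now on (\ref{init}) and (\ref{coeff}) are in force. We write $\|\cdot\|_p$ for the norm
in $L^p(\Omega)$, and
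\[
Q_T:=\Omega\times(0,T),\qquad V:=W^{1,2}(\Omega),\qquad
W_T:=\{z\in L^2(0,T;V)\ |\ z_t\in L^2(0,T;V^\star)\},
\]
\[
\mu:=\io n_0,\qquad c_\star:=\|c_0\|_\infty,\qquad S_\star:=S_0(c_\star).
\]
Only the values of $f$ on $[0,c_\star]$ will matter. We therefore redefine $f$ to be constant
on $(-\infty,0]$ and on $[c_\star,\infty)$, which makes it bounded and globally Lipschitz.
Apart from Schauder's fixed point theorem and Sobolev-type inequalities, we rely on three
standard pieces of linear theory.

\medskip\noindent
(L1) {\em Stokes semigroup} (\cite{giga}, \cite[Theorems 1.4.3 and 1.6.1]{henry}).
Let $r\in(1,\infty)$ and $\alpha\in(0,1)$. The Helmholtz projection $\proj$ is bounded in
$L^r(\Omega)$, and there are $C,\lambda>0$ such that
\[
\|e^{-tA}\psi\|_r+t^\alpha\|A^\alpha e^{-tA}\psi\|_r\le Ce^{-\lambda t}\|\psi\|_r
\qquad\mbox{for $t>0$ and }\psi\in L^r_\sigma(\Omega).
\]
Moreover, $D(A_r^\alpha)\hookrightarrow W^{k,\infty}(\Omega)$ if $k\in\{0,1\}$ and
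$2\alpha-\frac3r>k$.

\medskip\noindent
(L2) {\em Neumann heat semigroup.} It is contractive in $L^\infty(\Omega)$, and for
$t\in(0,1]$,
\[
\|\nabla e^{t\Delta}\psi\|_\infty\le Ct^{-1/2}\|\psi\|_\infty
\qquad\mbox{and}\qquad
\|\nabla e^{t\Delta}\psi\|_\infty\le C\|\psi\|_{W^{1,\infty}(\Omega)}.
\]
Both inequalities follow from the classical kernel bound
$|\nabla_x\Gamma(x,y,t)|\le Ct^{-2}e^{-|x-y|^2/(Ct)}$ (\cite{mora}; see also
\cite[Lemma 2.2]{swy2}). For the second, write
$\nabla e^{t\Delta}\psi(x)=\io\nabla_x\Gamma(x,y,t)(\psi(y)-\psi(x))\,dy$.

\medskip\noindent
(L3) {\em Variational solutions} (\cite[Theorem 10.9]{brezis}, \cite[Chapter 1]{lions}).
Let $a$ and $u$ be bounded and measurable on $Q_T$ with $\inf a>0$, let $F,g\in L^2(Q_T)$,
and let $z_0\in L^2(\Omega)$. Then there is exactly one $z\in W_T$ with $z(0)=z_0$ and
\[
\langle z_t,\psi\rangle+\io(a\nabla z-zu-F)\cdot\nabla\psi=\io g\psi
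\qquad\mbox{for all $\psi\in V$ and a.e.\ }t.
\]
The space $W_T$ embeds continuously into $C^0([0,T];L^2(\Omega))$ and compactly into
$L^2(Q_T)$. If $\Phi'$ is Lipschitz and piecewise $C^1$, then $t\mapsto\io\Phi(z)$ is
absolutely continuous with derivative $\langle z_t,\Phi'(z)\rangle$.

\medskip
Our fields $u$ will be solenoidal and vanish on $\partial\Omega$. Since $z\nabla\Phi'(z)$ is
a gradient, the transport term then drops out whenever we test with $\Phi'(z)$.

We first solve the equations for the signal and the fluid with a prescribed density.

\begin{lem}\label{lem_cu}
Let $T>0$ and $0\le v\in L^\infty(Q_T)$. Then the problem
\begin{equation}\label{cu}
\left\{\begin{array}{ll}
c_t+u\cdot\nabla c=\Delta c-vf(c),\quad \partial_\nu c|_{\partial\Omega}=0,\qquad& c(0)=c_0,\\[1mm]
u_t+Au=\proj[v\nabla\phi],& u(0)=u_0,
\end{array}\right.
\end{equation}
has a unique mild solution $(c,u)=(c[v],u[v])$ which is bounded on $[0,T]$ with values in
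$W^{1,\infty}(\Omega)$. It is continuous on $\overline{Q_T}$ and has the following properties.

\noindent i) We have $c\in W_T$ and $0\le c\le c_\star$, and for $t\in[0,T]$,
\begin{equation}\label{cint}
\io c(t)+\int_0^t\io vf(c)=\io c_0
\qquad\mbox{and}\qquad
\int_0^t\io|\nabla c|^2\le\frac12\io c_0^2.
\end{equation}
ii) There are $r>3$ and $C,\lambda>0$, independent of $T$ and $v$, such that for all
$t\in[0,T]$ and $\xi\in\R$,
\begin{equation}\label{ulip}
\|u(t)\|_{W^{1,\infty}(\Omega)}\le Ce^{-\lambda t}
+C\int_0^t s^{-\beta}e^{-\lambda s}\|v(t-s)-\xi\|_r\,ds.
\end{equation}
iii) If $0\le v_j\le M$ and $v_j\to v$ in $L^2(Q_T)$, then $u[v_j]\to u[v]$ in $L^2(Q_T)$
and $c[v_j]\to c[v]$ in $L^2(0,T;V)$.
\end{lem}
\proof
The velocity is given by
\begin{equation}\label{duhamel}
u(t)=e^{-tA}u_0+\int_0^te^{-sA}\proj[v(t-s)\nabla\phi]\,ds.
\end{equation}
Since $\proj\nabla\phi=0$, we may replace $v$ by $v-\xi$ here. Choosing $r$ with
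$2\beta-\frac3r>1$, we obtain (\ref{ulip}) from (L1).

By (L2), the map
\[
c\mapsto e^{t\Delta}c_0-\int_0^te^{(t-s)\Delta}\big(vf(c)+u\cdot\nabla c\big)(s)\,ds
\]
acts on $\{c\ |\ c,\nabla c\in L^\infty(Q_\tau)\}$ for $\tau\le\min\{1,T\}$, with Lipschitz
constant at most $C\sqrt\tau\,(\|v\|_{L^\infty(Q_T)}+\|u\|_{L^\infty(Q_T)})$. Finitely many
applications of the contraction principle thus yield $c$ on $[0,T]$. As $c$ solves a heat
equation with bounded source, it is the variational solution from (L3). Both $c$ and $u$ are
continuous in time with values in $L^2(\Omega)$ and bounded in $W^{1,\infty}(\Omega)$, hence
continuous on $\overline{Q_T}$.

Testing with $\min\{c,0\}$ and with $(c-c_\star)_+$ gives $0\le c\le c_\star$, because
$f\ge0$ and $f=0$ on $(-\infty,0]$. Testing with $1$ and with $c$ gives (\ref{cint}).

In iii), the convergence of $u_j:=u[v_j]$ is immediate from (\ref{duhamel}). With
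$c_j:=c[v_j]$, the difference $z:=c_j-c$ solves
\[
z_t+u_j\cdot\nabla z=\Delta z-v_j\big(f(c_j)-f(c)\big)-(v_j-v)f(c)-(u_j-u)\cdot\nabla c,
\qquad z(0)=0.
\]
Hence
$\frac d{dt}\|z\|_2^2+2\|\nabla z\|_2^2\le C(\|z\|_2^2+\|v_j-v\|_2^2+\|u_j-u\|_2^2)$
with $C$ independent of $j$, and Gronwall's lemma completes the proof.
\qed

For $M\ge1$ we now introduce the cut-off $\pi_M(s):=\min\{s_+,M\}$. Given $\eps\in(0,1)$, we
look for $n\in W_{1/\eps}$ with $n(0)=n_0$ such that for all $\psi\in V$ and a.e.\
$t\in(0,\frac1\eps)$,
\begin{equation}\label{approx}
\langle n_t,\psi\rangle+\io\Big((D(v)+\eps)\nabla n-nu-vS(x,v,c)\nabla c\Big)\cdot\nabla\psi=0,
\end{equation}
where
\begin{equation}\label{coupling}
v=\pi_M(n),\qquad c=c[v],\qquad u=u[v].
\end{equation}
All coefficients in this problem are bounded, which makes it easy to solve.

\begin{lem}\label{lem_approx}
For all $M\ge1$ and $\eps\in(0,1)$, the problem (\ref{approx}), (\ref{coupling}) has a
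solution $n_\eps$. It satisfies $n_\eps\ge0$ and $\io n_\eps(t)=\mu$ for all
$t\in[0,\frac1\eps]$.
\end{lem}
\proof
Let $T:=\frac1\eps$. For $\tilde n\in L^2(Q_T)$, put $v:=\pi_M(\tilde n)$, $c:=c[v]$ and
$u:=u[v]$, and let $n=\Psi(\tilde n)$ be the solution of the linear problem (\ref{approx})
provided by (L3). Testing with $n$ gives
\[
\frac d{dt}\io n^2+\eps\io|\nabla n|^2\le\frac{M^2S_\star^2}{\eps}\io|\nabla c|^2.
\]
By (\ref{cint}), $n$ is therefore bounded in $L^2(0,T;V)$, uniformly in $\tilde n$. By
(\ref{ulip}) and (\ref{approx}) it is then also bounded in $W_T$. So the range of $\Psi$ is
relatively compact in $L^2(Q_T)$.

If $\tilde n_j\to\tilde n$ in $L^2(Q_T)$, then the corresponding coefficients $D(v_j)$, $u_j$
and $v_jS(x,v_j,c_j)\nabla c_j$ converge in $L^2(Q_T)$, by Lemma \ref{lem_cu} iii) and
dominated convergence. Every weak limit point of $\Psi(\tilde n_j)$ in $W_T$ thus solves the
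linear problem belonging to $\tilde n$, and so equals $\Psi(\tilde n)$. Hence $\Psi$ is
continuous on $L^2(Q_T)$, and Schauder's theorem yields a fixed point $n_\eps$.

Since $\pi_M(n_\eps)=0$ wherever $n_\eps\le0$, testing with $\min\{n_\eps,0\}$ shows that
$n_\eps\ge0$. Testing with $1$ gives conservation of mass.
\qed

We write $v_\eps$, $c_\eps$ and $u_\eps$ for the functions associated with $n_\eps$ by
(\ref{coupling}).

\section{A priori estimates}
In Sections \ref{sect_sqrt} and \ref{sect_level}, all constants are independent of both
$\eps$ and $M$.

\subsection{Square root bounds for $u_\eps$ and $\nabla c_\eps$}\label{sect_sqrt}
The first of our two main estimates uses only that $0\le v_\eps\le M$, that
$\io v_\eps\le\mu$, and that $0\le c_\eps\le c_\star$.

\begin{lem}\label{lem_sqrt}
There is $K>0$ such that for all $M\ge1$ and $\eps\in(0,1)$,
\[
\|u_\eps(t)\|_\infty+\|\nabla c_\eps(t)\|_\infty\le K\sqrt M
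\qquad\mbox{for all }t\in[0,\tfrac1\eps].
\]
\end{lem}
\proof
We have $\|v_\eps(t)\|_2\le\sqrt{\mu M}$ and $D(A_2^{4/5})\hookrightarrow L^\infty(\Omega)$.
Thus (\ref{duhamel}) and (L1) give
\[
\|u_\eps(t)\|_\infty\le C+C\sqrt{\mu M}\int_0^\infty s^{-4/5}e^{-\lambda s}\,ds\le C_1\sqrt M.
\]
Let $G:=\sup_t\|\nabla c_\eps(t)\|_\infty$, which is finite by Lemma \ref{lem_cu}. For
$h\in(0,1]$ and $t_0:=(t-h)_+$ we write
\[
c_\eps(t)=e^{(t-t_0)\Delta}c_\eps(t_0)
-\int_{t_0}^te^{(t-s)\Delta}\big(v_\eps f(c_\eps)+u_\eps\cdot\nabla c_\eps\big)(s)\,ds.
\]
By (L2), the gradient of the first term is bounded by $Cc_\star h^{-1/2}$ if $t>h$, and by
$C\|c_0\|_{W^{1,\infty}(\Omega)}$ if $t\le h$. The gradient of the integral is bounded by
$Ch^{1/2}(M\sup f+C_1\sqrt M\,G)$. So with some $C_2\ge1$,
\[
G\le C_2\big(h^{-1/2}+h^{1/2}M+(hM)^{1/2}G\big)\qquad\mbox{for all }h\in(0,1].
\]
The choice $h:=(4C_2^2M)^{-1}$ yields $G\le(4C_2^2+1)\sqrt M$.
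\qed

\subsection{Level sets of $n_\eps$. Removing the cut-off}\label{sect_level}
The second main estimate shows that a sufficiently high cut-off is never active. It is the
only place where the condition $m>\frac76$ is needed.

\begin{lem}\label{lem_max}
Let $m>\frac76$. Then there is $M\ge1$ such that $n_\eps\le M$ in $Q_{1/\eps}$ for all
$\eps\in(0,1)$.
\end{lem}
\proof
Let $M\ge\max\{1,4\|n_0\|_\infty\}$. For $k\ge\frac M2$ we set
\[
a(k):=\sup_{t\in[0,1/\eps]}\big|\{n_\eps(t)>k\}\big|,\qquad
w:=(n_\eps-k)_+,\qquad y(t):=\io w^2(t).
\]
Then $y(0)=0$, and by conservation of mass,
\begin{equation}\label{cheb}
a(k)\le\frac{2\mu}M\le\frac{|\Omega|}2.
\end{equation}
On $\{n_\eps>k\}$ we have $v_\eps\ge\frac M2$. Together with Lemma \ref{lem_sqrt}, this shows
that on this set,
\[
D(v_\eps)\ge d:=k_D\Big(\frac M2\Big)^{m-1}
\qquad\mbox{and}\qquad
|v_\eps S(x,v_\eps,c_\eps)\nabla c_\eps|\le B:=S_\star KM^{3/2}.
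\]
Testing (\ref{approx}) with $w$ therefore gives
\[
y'+2d\|\nabla w\|_2^2\le2B\,a(k)^{1/2}\|\nabla w\|_2\le d\|\nabla w\|_2^2+\frac{B^2}d\,a(k).
\]
By (\ref{cheb}), $w(t)$ vanishes on at least half of $\Omega$. The H\"older and
Sobolev-Poincar\'e inequalities thus yield $C_\Omega>0$ with
\[
y\le a(k)^{2/3}\|w\|_6^2\le C_\Omega\,a(k)^{2/3}\|\nabla w\|_2^2.
\]
If $a(k)>0$, it follows that
\[
y'+\frac{d}{C_\Omega\,a(k)^{2/3}}\,y\le\frac{B^2}d\,a(k),
\qquad\mbox{and hence}\qquad
y\le C_\Omega\frac{B^2}{d^2}\,a(k)^{5/3}.
\]
The last inequality is trivial if $a(k)=0$. Since $y(t)\ge(l-k)^2|\{n_\eps(t)>l\}|$ for
$l>k$, and since $B^2/d^2$ is a constant multiple of $M^{5-2m}$, we have found $L>0$ such that
\begin{equation}\label{rec}
(l-k)^2a(l)\le LM^{5-2m}a(k)^{5/3}\qquad\mbox{whenever }l>k\ge\tfrac M2.
\end{equation}
Now let $k_j:=(1-2^{-j-1})M$ and $b_j:=8^jMa(k_j)$ for $j\ge0$. As
$k_{j+1}-k_j=2^{-j-2}M$ and $8^{5/3}=32$, the inequalities (\ref{cheb}) and (\ref{rec}) give
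\[
b_0\le2\mu\qquad\mbox{and}\qquad b_{j+1}\le128\,L\,M^{\frac73-2m}\,b_j^{5/3}.
\]
Because $m>\frac76$, we can fix $M$ so large that $128L(2\mu)^{2/3}M^{\frac73-2m}\le1$.
By induction, $b_j\le2\mu$ for all $j$. Hence $a(M)\le a(k_j)\le2\mu\,8^{-j}\to0$, which is
the claim.
\qed

\subsection{An energy inequality}
From now on we assume $m>\frac76$ and keep $M$ as in Lemma \ref{lem_max}, so that
$v_\eps=n_\eps$. Constants may depend on $M$, but not on $\eps$. Let
\[
H(s):=\int_0^sD(\sigma)\,d\sigma,\qquad H_\eps(s):=H(s)+\eps s,\qquad
E_\eps(t):=\io\int_{\nb}^{n_\eps(x,t)}\big(H_\eps(s)-H_\eps(\nb)\big)\,ds\,dx.
\]
The function $H_\eps$ is increasing, so that $E_\eps\ge0$. With $\Lambda:=1+\max_{[0,M]}D$
we have
\begin{equation}\label{H}
\frac{k_D}m|s^m-\sigma^m|\le|H_\eps(s)-H_\eps(\sigma)|\le\Lambda|s-\sigma|
\qquad\mbox{for }s,\sigma\in[0,M].
\end{equation}

\begin{lem}\label{lem_energy}
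For all $\eps\in(0,1)$,
\begin{equation}\label{energy}
E_\eps'+\frac12\|\nabla H_\eps(n_\eps)\|_2^2\le\frac{M^2S_\star^2}2\|\nabla c_\eps\|_2^2
\qquad\mbox{a.e.\ in }(0,\tfrac1\eps).
\end{equation}
For each $T>0$, the families $(H_\eps(n_\eps))_{\eps<1/T}$ and $(n_{\eps t})_{\eps<1/T}$ are
bounded in $L^2(0,T;V)$ and in $L^2(0,T;V^\star)$, respectively.
\end{lem}
\proof
Since $(D(v_\eps)+\eps)\nabla n_\eps=\nabla H_\eps(n_\eps)$, testing (\ref{approx}) with
$H_\eps(n_\eps)-H_\eps(\nb)$ and using Young's inequality gives (\ref{energy}). The bound
for $H_\eps(n_\eps)$ follows by integration, in view of (\ref{cint}) and (\ref{H}). Finally,
(\ref{approx}) and Lemma \ref{lem_sqrt} show that
$\|n_{\eps t}\|_{V^\star}\le\|\nabla H_\eps(n_\eps)\|_2+C$.
\qed

\section{The limit $\eps\searrow0$. Proof of Theorem \ref{theo1}}
We use the notion of solution from \cite{win2015}. The pressure does not appear in it, and
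can be recovered as a distribution by de Rham's theorem.

\begin{defi}\label{defi}
Let $n\ge0$, $c\ge0$ and $u$ be such that $c\in L^\infty_{loc}(\bar\Omega\times[0,\infty))$,
$c,u\in L^1_{loc}([0,\infty);W^{1,1}(\Omega))$ and $\nabla\cdot u=0$, and such that $n$,
$H(n)$, $n|\nabla c|$ and $n|u|$ belong to $L^1_{loc}(\bar\Omega\times[0,\infty))$.
Writing $\iint$ for the integral over $\Omega\times(0,\infty)$, we call $(n,c,u)$ a
{\em global weak solution} of (\ref{sys}), (\ref{bc}) if
\begin{align}
-\iint n\varphi_t-\io n_0\varphi(0)
&=\iint H(n)\Delta\varphi+\iint\big(nS(x,n,c)\nabla c+nu\big)\cdot\nabla\varphi,\label{w1}\\
-\iint c\psi_t-\io c_0\psi(0)
&=\iint(cu-\nabla c)\cdot\nabla\psi-\iint nf(c)\psi,\label{w2}\\
-\iint u\cdot\zeta_t-\io u_0\cdot\zeta(0)
&=-\iint\nabla u:\nabla\zeta+\iint n\nabla\phi\cdot\zeta\label{w3}
\end{align}
for all $\varphi,\psi\in C_0^\infty(\bar\Omega\times[0,\infty))$ with
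$\partial_\nu\varphi=0$ on $\partial\Omega$, and all solenoidal
$\zeta\in C_0^\infty(\Omega\times[0,\infty);\R^3)$.
\end{defi}

Since $c_\eps$ and $u_\eps$ depend continuously on $n_\eps$, compactness is needed for the
density only.

\begin{lem}\label{lem_limit}
There are a sequence $\eps=\eps_j\searrow0$ and a weakly-$\star$ continuous function
$n:[0,\infty)\to L^\infty(\Omega)$ with $0\le n\le M$ such that along this sequence,
\[
n_\eps(t)\wsto n(t)\ \mbox{ in $L^\infty(\Omega)$ for all $t\ge0$}
\qquad\mbox{and}\qquad
n_\eps\to n\ \mbox{ in $L^2(Q_T)$ for all $T>0$.}
\]
\end{lem}
\proof
By Lemma \ref{lem_energy}, the $n_\eps$ are equicontinuous on each $[0,T]$ with values in
$V^\star$. Their values lie in $\{z\in L^\infty(\Omega)\ |\ 0\le z\le M\}$. This set is
compact in $V^\star$, and on it convergence in $V^\star$ is the same as weak-$\star$
convergence in $L^\infty(\Omega)$. The Arzel\`a-Ascoli theorem and a diagonal argument give a
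sequence along which $n_\eps\to n$ in $C^0([0,T];V^\star)$ for all $T>0$. This proves all
claims except the strong convergence.

For the latter, we use (\ref{H}) and $|s^m-\sigma^m|\ge|s-\sigma|^m$ to estimate
\begin{align*}
\frac{k_D}m\int_{Q_T}|n_\eps-n|^{m+1}
&\le\int_{Q_T}\big(H_\eps(n_\eps)-H_\eps(n)\big)(n_\eps-n)\\
&\le\|H_\eps(n_\eps)\|_{L^2(0,T;V)}\|n_\eps-n\|_{L^2(0,T;V^\star)}
+\Big|\int_{Q_T}H_\eps(n)(n_\eps-n)\Big|.
\end{align*}
The first term on the right tends to zero by Lemma \ref{lem_energy}. So does the second,
because $H_\eps(n)\to H(n)$ uniformly and $n_\eps\rightharpoonup n$ in $L^2(Q_T)$.
\qed

\noindent{\sc Proof} of Theorem \ref{theo1}.\quad
Take $n$ from Lemma \ref{lem_limit} and let $c:=c[n]$ and $u:=u[n]$. By uniqueness in
Lemma \ref{lem_cu}, these functions are well defined for all $t\ge0$. They are continuous on
$\bar\Omega\times[0,\infty)$, and as solutions of (\ref{cu}) they satisfy (\ref{w2}),
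(\ref{w3}) and the no-slip condition. By Lemma \ref{lem_cu} iii),
\begin{equation}\label{conv}
u_\eps\to u\ \mbox{ in }L^2(Q_T)\qquad\mbox{and}\qquad c_\eps\to c\ \mbox{ in }L^2(0,T;V)
\qquad\mbox{for all }T>0
\end{equation}
as $\eps=\eps_j\searrow0$. Now let $\varphi$ be as in Definition \ref{defi}. For small
$\eps$, (\ref{approx}) and an integration by parts give
\[
-\iint n_\eps\varphi_t-\io n_0\varphi(0)=\iint H_\eps(n_\eps)\Delta\varphi
+\iint\big(n_\eps S(x,n_\eps,c_\eps)\nabla c_\eps+n_\eps u_\eps\big)\cdot\nabla\varphi.
\]
By Lemma \ref{lem_limit}, (\ref{conv}) and dominated convergence, this turns into (\ref{w1})
in the limit.

Finally, we have $0\le n\le M$ and $0\le c\le c_\star$. Lemma \ref{lem_sqrt} and (\ref{conv})
give $\|\nabla c(t)\|_\infty\le K\sqrt M$ for a.e.\ $t$, and then for all $t$ by continuity
of $c$. Together with (\ref{ulip}) for $\xi=0$, this proves (\ref{bounds}).
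\qed

\section{Stabilization. Proof of Theorem \ref{theo2}}
Let $(n,c,u)$ be the solution just constructed, and assume that $\nb>0$. The dissipation in
(\ref{energy}) then controls $E_\eps$ itself, which yields strong convergence of the density.

\begin{lem}\label{lem_n}
We have $\|n(t)-\nb\|_2\to0$ as $t\to\infty$.
\end{lem}
\proof
Let $\kappa:=\frac{k_D}m\nb^{\,m-1}$. Since $|s^m-\nb^{\,m}|\ge\nb^{\,m-1}|s-\nb|$ for
$s\ge0$, (\ref{H}) implies that
\begin{equation}\label{equiv}
\frac\kappa2\|n_\eps-\nb\|_2^2\le E_\eps\le\frac\Lambda2\|n_\eps-\nb\|_2^2.
\end{equation}
As $n_\eps-\nb$ has mean zero, the same lower bound and the Poincar\'e inequality give
\[
\kappa\|n_\eps-\nb\|_2^2\le\io\big(H_\eps(n_\eps)-H_\eps(\nb)\big)(n_\eps-\nb)
\le C\|\nabla H_\eps(n_\eps)\|_2\,\|n_\eps-\nb\|_2.
\]
Thus (\ref{energy}) implies $E_\eps'+\gamma E_\eps\le C\|\nabla c_\eps\|_2^2$ with some
$\gamma>0$ independent of $\eps$. We integrate this, use (\ref{equiv}), and let
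$\eps=\eps_j\searrow0$. By weak lower semicontinuity of the norm and (\ref{conv}),
\[
\|n(t)-\nb\|_2^2\le Ce^{-\gamma t}+C\int_0^te^{-\gamma(t-s)}\|\nabla c(s)\|_2^2\,ds
\qquad\mbox{for all }t>0.
\]
The right-hand side tends to zero because $\int_0^\infty\|\nabla c\|_2^2<\infty$ by
(\ref{cint}).
\qed

\noindent{\sc Proof} of Theorem \ref{theo2}.\quad
Since $n$ is bounded, Lemma \ref{lem_n} shows that $n(t)\to\nb$ in $L^p(\Omega)$ for all
$p<\infty$, and weakly-$\star$ in $L^\infty(\Omega)$. Taking $\xi=\nb$ in (\ref{ulip}), we
infer by dominated convergence that $u(t)\to0$ in $W^{1,\infty}(\Omega)$.

By (\ref{cint}), there are $t_j\to\infty$ with $\io n(t_j)f(c(t_j))\to0$. By (\ref{bounds}),
the set $\{c(t)\ |\ t>0\}$ is relatively compact in $C^0(\bar\Omega)$, so that we may assume
$c(t_j)\to c_\infty$ uniformly. Lemma \ref{lem_n} then gives $\nb\io f(c_\infty)=0$, and
hence $c_\infty\equiv0$, because $f>0$ on $(0,\infty)$. Since $\io c(t)$ is nonincreasing by
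(\ref{cint}), it follows that $c(t)\to0$ in $L^1(\Omega)$ as $t\to\infty$. By relative
compactness, this convergence is uniform.
\qed

\end{document}
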